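\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sC}{\mathscr{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\ItrRes}{ItrRes}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Discriminants beyond cycle-completable graphs]{Matrix Completion Discriminants beyond Cycle-Completable Graphs}
\author{Claude}
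\date{Autonomous unpublished manuscript}

\begin{abstract}
Sekiguchi and Tanigawa showed that the matrix completion discriminant of a cycle-completable graph is a hypersurface whose factors come from cliques and chordless cycles.
We prove that it is a hypersurface for every graph built from graphs of treewidth at most three by clique-sums and cones, and we factor its defining polynomial.
For arbitrary graphs, we reduce the computation of the factors to $3$-connected minors by means of resultants, and we show that the clique--cycle formula characterizes cycle-completable graphs.
We also decide when the discriminant equals the algebraic boundary of the positive semidefinite completion cone for graphs with no $K_5\setminus e$ minor, and show that equality fails for a planar graph of treewidth three.
\end{abstract}

\maketitle

\section{Introduction}

The low-rank completions of a partial symmetric matrix usually depend smoothly on the prescribed entries.
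The matrix completion discriminant, introduced by Sekiguchi and Tanigawa~\cite{ST}, records the entries at which this fails.
For example, prescribe the diagonal and the entries on the edges of the graph obtained from $K_4$ by subdividing the edge $12$ with a vertex $5$.
Requiring both principal submatrices $X[1234]$ and $X[125]$ to be singular gives two quadratic equations in the single unknown $x_{12}$.
They have a common root only if
\[
\Res_{x_{12}}\bigl(\det X[1234],\det X[125]\bigr)=0.
\]
Our results show that this hypersurface and the determinants of the four maximal cliques make up the whole discriminant.
The two chordless $4$-cycles contribute nothing.

We recall the definition.
Let $G=(V,E)$ be a graph, let $\S^V$ be the space of complex symmetric matrices indexed by $V$, and let $M_r\subseteq\S^V$ consist of the matrices of rank $r$.
Write $p_G:\S^V\to A_G=\C^{V\cup E}$ for the projection to the diagonal and edge entries.
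A completion $X\in p_G^{-1}(a)$ of rank $r$ is \emph{degenerate} if $p_G^{-1}(a)$ and $M_r$ are not transverse at $X$.
The \emph{MC discriminant} $\cD(G)$ is the Zariski closure of the set $\Sigma(G)$ of all $a$ having a degenerate completion.

A graph is \emph{cycle completable} if it is an iterated clique-sum of complete graphs and graphs of treewidth at most two.
The main theorem of~\cite{ST} states that for such a graph $\cD(G)$ is the hypersurface defined by
\begin{equation}\label{eq:cc}
\prod_{L\text{ a maximal clique}}\det X[L]\prod_{C\text{ an induced cycle},\ |C|\ge4}\ItrRes(C),
\end{equation}
where $\ItrRes(C)$ is an irreducible iterated resultant of $3\times3$ principal minors.

Our main result (Theorem~\ref{thm:main}) raises the treewidth from two to three and also allows cones.
For all these graphs $\cD(G)$ is a hypersurface, and its defining polynomial is a product of \emph{primitive factors} of subgraphs, selected by a linear condition.
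For arbitrary graphs, primitive factors are computed by resultants along $2$-separations (Theorem~\ref{thm:sep}).
This gives closed formulas for all planar graphs with no prism minor.
New factors are unavoidable: formula~\eqref{eq:cc} holds only for cycle-completable graphs (Theorem~\ref{thm:converse}).

The main difficulty is to exclude components of codimension at least two.
The proof in~\cite{ST} locates a degenerate cycle in a series--parallel decomposition, which is not available for $3$-connected graphs.
We show instead that real points are dense in every component.
Positive semidefinite (PSD) completions form compact sets, and a topological argument then shows that every real normal vector of a component of higher codimension would be a stress of signature zero.
A vertex of degree at most three makes this impossible.

Laurent, Mascarin, and Telen~\cite{LMT} determined the algebraic boundary $\partial_a\sC(G)$ of the PSD completion cone $\sC(G)$ for cycle-completable graphs and for cones over them.
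It is asked in~\cite{ST} which graphs satisfy $\cD(G)=\partial_a\sC(G)$.
We answer this for graphs with no $K_5\setminus e$ minor, where equality holds exactly for the planar ones.
We also show that equality fails for the Herschel graph, which is planar and has treewidth three.

Resultants along $2$-sums were used for cycles in~\cite{LMT,ST} and for rigidity circuits by Mali\'c and Streinu~\cite{MS}.
Our use of projective duality follows~\cite{GKZ,Sinn}.
The local parametrization in Section~\ref{sec:tw} adapts Minty's parametrization~\cite{Minty,PR}, and the propagation argument after it is modelled on the involutivity theorem for microsupports~\cite{KS}.
We do not settle whether $\cD(G)$ is a hypersurface for every graph, nor the question of~\cite{ST} in full.

Section~\ref{sec:pre} sets up the notation and states the main results, and Section~\ref{sec:boundary} applies them to algebraic boundaries.
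Sections~\ref{sec:sep}--\ref{sec:tw} contain their proofs.

\section{Preliminaries and main results}\label{sec:pre}

\subsection{Basic notions}

Graphs are finite and simple.
A graph has \emph{treewidth at most three} if it is a subgraph of a chordal graph containing no $K_5$.
The \emph{cone} $\nabla H$ over a nonempty graph $H$ is obtained by adding a vertex $0$ adjacent to all vertices.
A \emph{wheel} is a cone over a cycle.

Let $R_G$ be the coordinate ring of $A_G$, with variables $x_{ij}$, and let $\cV(f)$ be the zero set of $f\in R_G$.
Let $\S_G\subseteq\S^V$ consist of the matrices vanishing at all nonedges.
It is dual to $A_G$ under $\langle p_G(X),Z\rangle=\tr(XZ)$.
For a subgraph $H$, we have $R_H\subseteq R_G$, and $\S_H\subseteq\S_G$ by padding with zeros.
A \emph{stress} of $X$ is a matrix $Z\in\S_G$ with $XZ=O$.
If $X=U^TU$ with $U=(u_i)_{i\in V}$ of full row rank, this is equivalent to $UZ=O$.
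We put $\sC(G)=\{p_G(X):X\succeq0\}$, and $\partial_a\sC(G)$ is the Zariski closure of its boundary.

We use four facts from~\cite{ST}.
\begin{enumerate}[(F1)]
\item The stresses of $X\in M_r$ are the elements of $\S_G$ orthogonal to the tangent space of $M_r$ at $X$. Thus $X$ is degenerate if and only if it has a nonzero stress (Proposition~2.1).
\item $\cV(\det X[L])\subseteq\cD(G)$ for every maximal clique $L$ (Proposition~2.3).
\item If $G$ is a nontrivial clique-sum of $G_1$ and $G_2$, then $\cD(G)$ is the union of the hypersurfaces in (F2) and the preimages of those components of $\cD(G_1)$ and $\cD(G_2)$ that are not maximal-clique determinant hypersurfaces (Theorem~4.1).
\item $\partial\sC(G)$ consists of the points $p_G(X)$ with $X\succeq0$ having a nonzero PSD stress (Section~3.1).
\end{enumerate}
The torus of invertible diagonal matrices $D$ acts by $(X,Z)\mapsto(DXD,D^{-1}ZD^{-1})$.
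Being connected, it preserves each irreducible component of $\cD(G)$.

\subsection{Stresses as normal vectors}

At a smooth point $a$ of a variety $\cY\subseteq A_G$, let $N_a\subseteq\S_G$ be the annihilator of the tangent space.
Its elements are the \emph{normal vectors} at $a$.

\begin{lemma}\label{lem:normal}
Every irreducible component $\cY$ of $\cD(G)$ has a dense Zariski open subset $\cY^\circ\subseteq\Sigma(G)$, consisting of smooth points of $\cD(G)$, such that every stress of every completion of $a\in\cY^\circ$ lies in $N_a$.
In particular, $\cD(G)\ne A_G$.
\end{lemma}

\begin{proof}
Partition $\{(X,Z):Z\in\S_G\setminus\{O\},\ XZ=O\}$ into finitely many smooth irreducible locally closed sets on which $\rank X$ is constant.
By (F1), a tangent vector $(\dot X,\dot Z)$ to one of them satisfies $\tr(\dot XZ)=0$.
Remove from $\cY$ the singular points of $\cD(G)$ and the closures of the images of the pieces that do not dominate $\cY$.
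By generic smoothness, the other pieces map submersively onto a dense open subset of what is left.
\end{proof}

A \emph{factor} of $G$ is an irreducible polynomial $f$, up to a scalar, with $\cV(f)\subseteq\cD(G)$.
It is homogeneous in each vertex.
Let $W_f\subseteq\S_G$ be the Zariski closure of the set of normal vectors of $\cV(f)$.
It is irreducible, and its generic element is nonzero exactly in the positions of the variables occurring in $f$.
The pairs $(X,Z)$ with $XZ=O$ form a vector bundle $\cI_f$ over a dense open subset of $W_f$.
By Lemma~\ref{lem:normal}, $p_G$ maps $\cI_f$ onto a dense subset of $\cV(f)$.

The \emph{support} of $f$ is the smallest subgraph $H$ with $f\in R_H$.
A factor of $H$ with support $H$ is \emph{primitive}, and $\Prim(H)$ denotes the set of these.
Clearly $\Prim(K_m)=\{\det X\}$.
By (F3), $\Prim(H)=\varnothing$ if $H$ is a nontrivial clique-sum.

Let $H\subseteq G$ and $f\in\Prim(H)$, and let $Z\in W_f\subseteq\S_G$ be generic. Put
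\[
T_Z(G)=\{B\in\S_G:x^TBy=0\text{ for all }x,y\in\ker Z\}.
\]
We say that $f$ \emph{extends to $G$} if $T_Z(G)\subseteq\S_H$.
For an induced subgraph $H$, this means that no nonzero vector in the column space of $Z$ is supported on the neighborhood of a vertex outside $H$.

\begin{lemma}\label{lem:extend}
The factors of $G$ are the primitive factors of its subgraphs that extend to $G$.
\end{lemma}

\begin{proof}
Let $f\in R_G$ be irreducible and homogeneous, define $W_f$ as above, and let $Z\in W_f$ be generic.
The space $\Pi_Z=\{p_G(X):XZ=O\}$ is the annihilator of $T_Z(G)$.
Since the rank is constant on $W_f$ near $Z$, the tangent space $T_ZW_f$ lies in $T_Z(G)$.
By the biduality theorem~\cite[Chapter~1]{GKZ}, the pairs $(a,Z)$ with $Z$ normal to $\cV(f)$ at $a$ have the same closure as the pairs with $a\perp T_ZW_f$.
By Lemma~\ref{lem:normal}, $f$ is a factor if and only if a generic such pair has $a\in\Pi_Z$, that is, if and only if $T_Z(G)=T_ZW_f$.
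Now apply this to $G$ and to the support $H$ of $f$, using $T_ZW_f\subseteq T_Z(H)=T_Z(G)\cap\S_H$.
\end{proof}

Call a factor $f$ \emph{positive} if real PSD matrices are Zariski dense in $W_f$.
Clique determinants are positive.

\begin{lemma}\label{lem:positive}
A factor $f$ of $G$ is positive if and only if $\cV(f)\subseteq\partial_a\sC(G)$.
\end{lemma}

\begin{proof}
If $f$ is positive, then pairs of PSD matrices are dense in $\cI_f$, and (F4) applies.
Conversely, let $\cV(f)\subseteq\partial_a\sC(G)$.
It is then a component of $\partial_a\sC(G)$, so points of $\partial\sC(G)$ are dense in it.
By (F4) and Lemma~\ref{lem:normal}, the normal line at a generic such point is spanned by a PSD matrix.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $G$ be obtained from graphs of treewidth at most three by iterated clique-sums and cones.
Then $\cD(G)$ is a hypersurface, with defining polynomial
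\[
\prod_{H\subseteq G}\ \prod_{\substack{f\in\Prim(H)\\ f\text{ extends to }G}}f.
\]
\end{thm}

Complete graphs are iterated cones over $K_1$, so this class contains all cycle-completable graphs.
The next two theorems compute the factors, and they hold for arbitrary graphs.
For $a\in A_{\nabla H}$ with $a_{00}\ne0$, define $\sigma(a)\in A_H$ by $\sigma(a)_{ij}=a_{ij}-a_{0i}a_{0j}/a_{00}$.
Let $f^\nabla$ be the numerator of $f\circ\sigma$ in lowest terms.

\begin{thm}[Cone formula]\label{thm:cone}
The components of $\cD(\nabla H)$ are the closures of the preimages under $\sigma$ of the components of $\cD(H)$.
In particular, the factors of $\nabla H$ are the polynomials $f^\nabla$ with $f$ a factor of $H$.
The support of $f^\nabla$ is the cone over that of $f$, and $f^\nabla$ is positive if and only if $f$ is.
\end{thm}

A \emph{$2$-separation} is a decomposition $G=G_1\cup G_2$ with $V(G_1)\cap V(G_2)=\{s,t\}$ and $st\notin E$, where each $G_i$ has a further vertex.
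Put $G_i^+=G_i+st$.
A factor of $G_i^+$ is \emph{active} if it involves $x_{st}$ and is not $\det X[st]$.

\begin{thm}[Resultant formula]\label{thm:sep}
Let $G=G_1\cup G_2$ be a $2$-separation.
If $f_i$ is an active factor of $G_i^+$ for $i=1,2$, then $\Res_{x_{st}}(f_1,f_2)$ has exactly one irreducible divisor $f_1*f_2$ other than $x_{ss}$ and $x_{tt}$.
These polynomials are precisely the factors of $G$ whose support has edges in both $G_1$ and $G_2$.
The support of $f_1*f_2$ is the union of the supports of $f_1$ and $f_2$ with $st$ deleted.
Moreover, $f_1*f_2$ is positive if and only if both $f_1$ and $f_2$ are.
\end{thm}

\begin{cor}\label{cor:three}
Every factor of a graph $G$ is the determinant of a vertex or an edge, or is obtained by the operation $*$ from primitive factors of triangles and of $3$-connected minors of $G$.
\end{cor}

A \emph{wheel-sum} is a graph obtained from triangles and wheels by repeatedly gluing two graphs along an edge and deleting that edge.
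By Theorems~\ref{thm:cone} and~\ref{thm:sep}, a wheel-sum $H$ has exactly one primitive factor $\rho_H$.
It is computed by $\rho_{K_3}=\det X$, by $\rho_{\nabla C}=\rho_C^\nabla$, and by $\rho_{H_1}*\rho_{H_2}$ for a gluing.
Cycles are gluings of triangles, and $\rho_C=\ItrRes(C)$.
Set $\rho_H=\det X$ for $H=K_1,K_2$.

\begin{cor}\label{cor:wheel}
Let $G$ be a planar graph with no minor isomorphic to the triangular prism.
Then $\cD(G)=\partial_a\sC(G)$, and its defining polynomial is the product of the $\rho_H$ that extend to $G$, where $H$ ranges over the vertices, edges and wheel-sums contained in $G$.
\end{cor}

\begin{remark}
The generic stress of a cycle $C$ has a two-dimensional kernel, on which any two coordinates are independent.
So $\rho_C$ extends to $G$ exactly when $C$ is chordless and no other vertex has three neighbors on $C$.
For $K_4$-minor-free graphs, Corollary~\ref{cor:wheel} therefore reduces to~\eqref{eq:cc}.
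\end{remark}

\subsection{Outline of the proof}

Section~\ref{sec:sep} proves Theorems~\ref{thm:cone} and~\ref{thm:sep}.
By (F3), Theorem~\ref{thm:cone} and Lemma~\ref{lem:extend}, the main theorem then reduces to showing that $\cD(G)$ is a hypersurface when $G$ has treewidth at most three.
Section~\ref{sec:real} shows that real stresses are dense for these graphs, and Section~\ref{sec:tw} uses them to exclude components of higher codimension.
Sections~\ref{sec:sep}--\ref{sec:tw} do not depend on Section~\ref{sec:boundary}.

\section{MC discriminants and algebraic boundaries}\label{sec:boundary}

\subsection{The converse of the clique--cycle formula}

\begin{thm}\label{thm:converse}
The variety $\cD(G)$ is contained in the zero set of~\eqref{eq:cc} if and only if $G$ is cycle completable.
\end{thm}

\begin{proof}
One direction is~\cite[Theorem~2.5]{ST}.
For the other, let $\widetilde\sC\supseteq\sC(G)$ be the closed convex cone of real partial matrices whose restrictions to all cliques and induced cycles have PSD completions.
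By~\cite{BJL,JM}, $\widetilde\sC=\sC(G)$ exactly when $G$ is cycle completable.

Suppose that the cones differ.
Then $\partial\sC(G)$ separates the interior of $\widetilde\sC$, so it meets this interior in a semialgebraic set of codimension one.
This set contains a Zariski dense subset of $\cV(f)$ for some factor $f$ of $G$.
Choose a point $a$ of that subset in $\cV(f)^\circ$, and let $Z\neq O$ be a PSD stress given by (F4).
If $f$ divided~\eqref{eq:cc}, then by Lemma~\ref{lem:normal} the matrix $Z$ would be supported on a clique or an induced cycle.
The functional $\langle\cdot,Z\rangle$ would then be nonnegative on $\widetilde\sC$ and vanish at the interior point $a$, which is impossible.
\end{proof}

\subsection{Graphs with no $K_5\setminus e$ minor}

\begin{thm}
Let $G$ have no $K_5\setminus e$ minor.
Then $\cD(G)=\partial_a\sC(G)$ if and only if $G$ is planar.
\end{thm}

\begin{proof}
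By a theorem of Wagner (see~\cite{DL}), the $3$-connected graphs with no $K_5\setminus e$ minor are the wheels, the prism and $K_{3,3}$.
Hence $G$ has treewidth at most three.
By Theorem~\ref{thm:main} and Lemma~\ref{lem:positive}, equality holds if and only if all factors of $G$ are positive.

Let $G$ be planar.
By Corollary~\ref{cor:three} and Theorems~\ref{thm:cone} and~\ref{thm:sep}, it suffices to show that a primitive factor $f$ of the prism is positive.
For generic $(X,Z)\in\cI_f$, we have $Z=\left(\begin{smallmatrix}Z_1&D\\D&Z_2\end{smallmatrix}\right)$ with $D$ diagonal and invertible, so $\rank Z\ge3$.
The triangle determinants do not vanish on $\cV(f)$, so $\rank X\ge3$.
Thus $\rank Z=3$, which forces $Z_1$ to be invertible and $Z_2=DZ_1^{-1}D$.
All matrices of this form are limits, in the Zariski topology, of PSD matrices of the same form.
Hence $\cV(f)\subseteq\partial_a\sC$ by (F4).

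Let $G$ be nonplanar, so that it has a $K_{3,3}$ minor.
We find a nonpositive factor by induction on $|V|$.
For $G=K_{3,3}$, this is~\cite[Proposition~3.3]{ST}.
If $G$ has a clique separator of size at most two, apply induction to a summand containing the minor, and use (F3).

Otherwise $G$ is $2$-connected and has a $2$-separation in which $G_1^+$ has a $K_{3,3}$ minor.
By induction, $G_1^+$ has a nonpositive factor $f_1$.
If $f_1$ does not involve $x_{st}$, then it is a factor of $G+st$ by (F3), and hence of $G$ by Lemma~\ref{lem:extend}.
If it does, then by Theorem~\ref{thm:sep} we only need an active factor of $G_2^+$.
Let $a$ range over interior points of $\sC(G_2)$ close to the all-ones partial matrix, and let $m(a)$ be the minimum of $X_{st}$ over the PSD completions of $a$.
As $G_2$ contains an $s$--$t$ path, $0<m(a)<\sqrt{a_{ss}a_{tt}}$.
The graph of $m$ lies in $\partial\sC(G_2^+)$, and its Zariski closure contains the zero set of an active factor.
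\end{proof}

\subsection{Planar graphs with a nonpositive factor}

\begin{thm}\label{thm:herschel}
Let $G$ be the vertex--face incidence graph of a simplicial triangulation of the sphere with an odd number of edges.
Then $\cD(G)\ne\partial_a\sC(G)$.
\end{thm}

The triangular bipyramid gives the Herschel graph, which has treewidth three.
Since this graph is planar, every minor-closed class on which equality holds has bounded treewidth~\cite{RS}.

\begin{proof}
Let $V_0$, $E_0$ and $\cF$ be the vertices, edges and faces of the triangulation, and let $v_F$ be the vertex of $G$ representing $F$.
Let $W$ be the set of matrices in $\S_G$ of the form
\[
Z=\sum_{F\in\cF}\lambda_F\eta_F\eta_F^T,\qquad\lambda_F\ne0,
\]
where $\eta_F$ has support exactly $F\cup\{v_F\}$.
This set is locally closed, being defined by nonvanishing of entries and vanishing of a Schur complement.
Put $m_{F,ij}=\lambda_F\eta_{F,i}\eta_{F,j}$.
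The condition $Z\in\S_G$ says that $m_{F,e}=-m_{F',e}$ for the two faces $F,F'$ at each edge $e$.
For real $Z$, the product of all $m_{F,e}$ is therefore negative, as $|E_0|$ is odd.
Grouped by faces, it has the sign of $\prod_F\lambda_F$.
So $W$ contains no PSD matrix.
It remains to find a factor $f$ whose generic normal vectors lie in $W$.

Choose signs $m_{F,e}=\pm1$, opposite at each edge, so that $\lambda_F=\prod_{e\subset F}m_{F,e}$ is negative for exactly one face $F_0$.
This is possible because the dual graph is connected and $|E_0|$ is odd.
For $F=ijk$, put
\[
\eta_{F,i}=m_{F,jk}\,e^{(t_{ij}+t_{ik}-t_{jk})/2},\qquad\eta_{F,v_F}=e^{\tau_F}.
\]
This defines an immersion $Z(t,\tau)\in W$ of a space of dimension $|E_0|+|\cF|$.
The annihilator of its tangent space at $Z$ has dimension $|V_0|+|E_0|$ and contains $\Pi_Z=\{p_G(X):XZ=O\}$.
In fact the two are equal.
Indeed, for $X$ with $XZ=O$ the block $X[V_0]$ is arbitrary, and the equations $X\eta_F=0$ recover its entries on $E_0$ from $p_G(X)$.

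Let $a_0=p_G(X_0)$, where $X_0Z(0,0)=O$ and $X_0[V_0]=I$.
Put $w_F=\frac12\sum_{e\subset F}t_e-\tau_F$.
The function $\langle a_0,Z(t,\tau)\rangle$ vanishes to second order at the origin, with quadratic part
\[
Q=\sum_F\lambda_F\sum_{e\subset F}(t_e-w_F)^2.
\]
Consider a real vector in the radical of $Q$.
The equations $\partial Q/\partial t_e=0$ give $w_F=w_{F_0}$ for the three neighbors $F$ of $F_0$, and $t_e=(w_F+w_{F'})/2$ for $e\not\subset F_0$.
Then $Q=0$ forces $w$ to be constant, and the equations $\partial Q/\partial w_F=0$ force $t$ to be the same constant.
So the radical is the direction in which $Z$ is rescaled.

Fix one coordinate $t_e$ to be zero.
For $a$ near $a_0$, the function $\langle a,Z(t,\tau)\rangle$ then has a nondegenerate critical point $Z(a)$.
Its critical value $h(a)$ is analytic, with gradient $Z(a)\ne O$.
If $h(a)=0$, then $a$ annihilates the whole tangent space, so $a\in\Pi_{Z(a)}\subseteq\Sigma(G)$.
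Thus $\{h=0\}$ is an analytic hypersurface in $\cD(G)$ with normal vectors in $W$, and its Zariski closure gives $f$.
\end{proof}

\section{Cones and $2$-separations}\label{sec:sep}

\subsection{Proof of the cone formula}

Let $a_{00}\ne0$, $b=(a_{0i})_i$ and $M=\left(\begin{smallmatrix}1&0\\-b/a_{00}&I\end{smallmatrix}\right)$.
The identity $MXM^T=a_{00}\oplus X'$ is a bijection between the completions $X$ of $a$ and the completions $X'$ of $\sigma(a)$.
The congruence $Z\mapsto M^TZM$ preserves $\S_{\nabla H}$.
Hence the stresses of $X$ are the matrices $M^T(0\oplus Z')M$ with $Z'$ a stress of $X'$.
Since $(a_{00},b,\sigma(a))$ are coordinates on $\{a_{00}\ne0\}$, all assertions of Theorem~\ref{thm:cone} follow once we show that no component lies in $\{a_{00}=0\}$.

Let $X$ be degenerate with $X_{00}=0$.
If some $X_{0j}\ne0$, then $X+\varepsilon(Xe_j)(Xe_j)^T$ is degenerate and has a nonzero $00$ entry for $\varepsilon\ne0$.
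Otherwise $p_{\nabla H}(X)$ lies on a hypersurface from (F2), and none of these is $\{a_{00}=0\}$. \qed

\subsection{Proof of the resultant formula}

Write $V_i=V(G_i)$ and $S=\{s,t\}$.

\emph{Gluing two active factors.}
The support of $f_i$ is connected and is not the edge $st$, so it has an edge in $G_i$.
For generic $(X_i,Z_i)\in\cI_{f_i}$, the block $X_i[S]$ is nonsingular and $z_i=(Z_i)_{st}\ne0$.
In particular, $\ker Z_i$ projects onto $\C^S$.
After shrinking the bases, the set $\cI\subseteq\cI_{f_1}\times\cI_{f_2}$ defined by $X_1[S]=X_2[S]$ is therefore a vector bundle over an open subset of $W_{f_1}\times W_{f_2}$.
So $\cI$ is irreducible.

For a generic point of $\cI$, let $P=X_i[S]$, and extend $X_1$ and $X_2$ to a matrix $X$ by
\[
X[V_1,V_2]=X_1[V_1,S]\,P^{-1}X_2[S,V_2].
\]
Then $XZ_1=XZ_2=O$, so $Z=z_2Z_1-z_1Z_2\in\S_G$ is a nonzero stress of $X$.
Hence the closure $\cY$ of the image of $\cI$ in $A_G$ lies in $\cD(G)$.

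All components of $\cV(f_1,f_2)\subseteq A_{G+st}$ have codimension two.
Map them to $\S^S$ by taking the block $P$.
Over a generic $P$, the image of $\cI_{f_i}$ is dense in the fiber of $\cV(f_i)$.
Thus the closure $\cV_0$ of the image of $\cI$ is the only component that dominates $\S^S$.
No component dominates a surface in $\S^S$: neither $f_i$ vanishes identically over a surface, so such a component would have codimension three.
Every other component therefore lies over a torus-invariant set of dimension at most one, and hence in $\{x_{ss}x_{tt}=0\}$.

Since $\partial f_1/\partial x_{st}$ does not vanish identically on $\cV_0$, the projection $\cV_0\to\cY$ is generically finite, and $\cY$ is a hypersurface.
The resultant vanishes exactly on the projection of $\cV(f_1,f_2)$ and at the common zeros of the two leading coefficients.
A common divisor of these coefficients involves only $x_{ss}$ and $x_{tt}$, and it is homogeneous in each vertex, so it is a monomial.
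This proves that $f_1*f_2$ is well defined and that $\cY=\cV(f_1*f_2)$.

By Lemma~\ref{lem:normal}, $W_{f_1*f_2}$ is the closure of the set of matrices $Z=z_2Z_1-z_1Z_2$.
This gives the support.
Changing the sign of row and column $s$ preserves $W_{f_i}$ and semidefiniteness.
So if $f_1$ and $f_2$ are positive, then PSD pairs with $z_1<0<z_2$ are dense, and they give $Z\succeq0$.
Conversely, let $J=V_1\setminus S$.
Since $\ker Z_1$ projects onto $\C^S$, we have
\[
z_2Z_1=(I\ \ C)^TZ[J]\,(I\ \ C)\quad\text{for any $C$ with }Z[J]\,C=Z[J,S].
\]
Thus $Z$ determines $z_2Z_1$, and $z_2Z_1$ is PSD when $Z$ is.
Hence $f_1$, and likewise $f_2$, is positive if $f_1*f_2$ is.

\emph{Splitting a factor.}
Let $f$ be a factor of $G$ whose support has edges on both sides.
At a generic point of $\cV(f)$,
\begin{equation}\label{eq:noside}
\text{no nonzero normal vector lies in $\S_{G_1}$ or in $\S_{G_2}$.}
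\end{equation}
Take a generic $(X,Z)\in\cI_f$ and write $X=U^TU$ with $U$ of full row rank.
Then $X_{ss}X_{tt}\ne0$.
Write $Z=Z_1+Z_2$ with $Z_i\in\S_{G_i}$.
The matrix $UZ_1$ vanishes outside its columns $w_s$ and $w_t$.
We may divide $Z_{ss}$ and $Z_{tt}$ between $Z_1$ and $Z_2$ so that $w_s^Tu_s=w_t^Tu_t=0$.
The matrix $UZ_1U^T=w_su_s^T+w_tu_t^T$ is symmetric.

Suppose that $u_t=\lambda u_s$ generically on $\cI_f$.
By symmetry, $w_s+\lambda w_t$ is a multiple of $u_s$.
It is also orthogonal to $u_s$, so it is zero.
Along any curve in $\cI_f$ through our point,
\[
\tr(\dot XZ_1)=2(w_s^T\dot u_s+w_t^T\dot u_t)=2\dot\lambda\,w_t^Tu_s=0.
\]
So $Z_1$ is a normal vector, contrary to~\eqref{eq:noside}.

Hence $u_s$ and $u_t$ are independent.
Symmetry now gives $(w_s,w_t)=(u_s,u_t)A$ with $A\in\S^S$.
Then $Z_1-A$ and $Z_2+A$ are nonzero stresses on $G_1^+$ and $G_2^+$.
So the closure $\cY_i$ of the image of $\cI_f$ in $A_{G_i^+}$ lies in $\cD(G_i^+)$.
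A normal vector of $\cY_i$ with zero $st$ entry is normal to $\cV(f)$, and so vanishes by~\eqref{eq:noside}.
Therefore $\cY_i=\cV(f_i)$ for a factor $f_i$ involving $x_{st}$.
By Lemma~\ref{lem:normal}, its normal vector is the stress just found, which is nonzero on an edge of $G_i$.
So $f_i$ is active.
Finally, $f$ divides $\Res_{x_{st}}(f_1,f_2)$, and hence $f=f_1*f_2$. \qed

\section{Real stresses on graphs of treewidth three}\label{sec:real}

\begin{prop}\label{prop:real}
If $G$ has treewidth at most three, then real matrices are Zariski dense in $\S_G\cap M_r$ for every $r$.
\end{prop}

\begin{proof}
Gaussian elimination may meet zero pivots, so we allow prescribed zeros on the diagonal.
A \emph{pattern} is a graph $\Gamma$ with an independent set $\Lambda$ of vertices of degree at most three, subject to one condition.
There must be a chordal graph $\widehat\Gamma\supseteq\Gamma-\Lambda$ on $V(\Gamma)\setminus\Lambda$, containing no $K_5$, in which the neighborhood of each $y\in\Lambda$ is a clique.
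Let $\S(\Gamma,\Lambda)$ consist of the matrices in $\S_\Gamma$ with $Z_{yy}=0$ for all $y\in\Lambda$.

We show that each $Z\in\S(\Gamma,\Lambda)$ lies in the Zariski closure of the real matrices in $\S(\Gamma,\Lambda)$ of the same rank.
The proposition is the case $\Lambda=\varnothing$.
We use induction on $|V(\Gamma)\setminus\Lambda|$; if this number is zero, then $Z=O$.
After deleting edges, we may assume that $Z$ is nonzero on every edge of $\Gamma$.

Let $v$ be a simplicial vertex of $\widehat\Gamma$, with neighborhood $T$, so that $|T|\le3$.
If $v$ has no neighbor in $\Lambda$ and $Z_{vv}=0$, move $v$ into $\Lambda$ and apply induction.
If $v$ has no neighbor in $\Lambda$ and $Z_{vv}\ne0$, put $P=\{v\}$.
Otherwise let $y\in\Lambda$ be a neighbor of $v$ of minimum degree, and put $P=\{v,y\}$.

In the last two cases $Z[P]$ is invertible.
Let $\bar P$ be the complement of $P$, and write the Schur complement as $Z'=Z[\bar P]-\Theta$.
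With $\pi=Z_{vv}$, $c=Z[\bar P,v]$ and $\alpha=Z[\bar P,y]/Z_{vy}$, we have
\[
\Theta=cc^T/\pi\qquad\text{or}\qquad\Theta=c\alpha^T+\alpha c^T-\pi\alpha\alpha^T,
\]
respectively.
Here $\alpha$ is supported on $T$.
So the graph $\Gamma'$ of $Z'$ and the set $\Lambda'=\Lambda\setminus P$ form a pattern, with chordal graph $\widehat\Gamma-v$, and $Z'\in\S(\Gamma',\Lambda')$.

It suffices to construct a rational map $\S(\Gamma',\Lambda')\times\C^m\dashrightarrow\S(\Gamma,\Lambda)$, defined over $\R$, with two properties.
It must send $(B,\tau)$ to a matrix with Schur complement $B$, and it must be regular with value $Z$ at some point $(Z',\tau_0)$.
The inductive hypothesis for $Z'$ then gives the claim for $Z$.

The entries in the rows $P$, together with $B$, determine the matrix.
The only conditions are
\begin{equation}\label{eq:theta}
\Theta_{ij}=-B_{ij}\qquad\text{for the nonedges $ij$ of $\Gamma-P$.}
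\end{equation}
If $\Theta_{ij}$ is identically zero as a function of the rows $P$, then $ij$ is also a nonedge of $\Gamma'$, and the condition is void.
We solve the remaining conditions for some of the entries in the rows $P$, and keep the other entries as parameters.

Let $P=\{v\}$.
If $v$ has two neighbors $1,2$, solve for $c_2$.
If it has three, use $c_1,\Theta_{12},\Theta_{13},\Theta_{23}$ as coordinates, by means of
\[
\pi=c_1^2\Theta_{23}/(\Theta_{12}\Theta_{13}),\qquad c_2=\pi\Theta_{12}/c_1,\qquad c_3=\pi\Theta_{13}/c_1.
\]
With fewer neighbors there is no condition.

Let $P=\{v,y\}$.
If $\alpha=0$, there is no condition.
If $\alpha$ has support $\{1\}$, solve $\Theta_{1j}=\alpha_1c_j$ for $c_j$.
Suppose that $\alpha$ has support $\{1,2\}$.
For a neighbor $j\notin\{1,2,y\}$ of $v$, we have $\Theta_{ij}=\alpha_ic_j$ for $i=1,2$.
If $j\in\Lambda$, then $j$ has degree three by the choice of $y$, so it has two neighbors in $T$ and is adjacent to $1$ or $2$.
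Hence at most one $j$, the third vertex of $T$, occurs in two conditions.
If there is such a $j$, first put $\alpha_2=\alpha_1\Theta_{2j}/\Theta_{1j}$.
Then solve for each $c_j$ that occurs in a condition.
Finally, solve the condition on $\Theta_{12}$, if present, for $\pi$.

All denominators are nonzero at $Z$, because $Z$ is nonzero on every edge.
\end{proof}

Let $\Sigma_+(G)$ be the set of points $p_G(X)$ such that $X\succeq0$ has a nonzero real stress, which need not be semidefinite.

\begin{cor}\label{cor:dense}
If $G$ has treewidth at most three, then $\Sigma_+(G)$ is Zariski dense in $\cD(G)$.
\end{cor}

\begin{proof}
The pairs $(X,Z)$ with $XZ=O$ form a vector bundle over $\S_G\cap M_r$.
Real points are dense in the base, and PSD matrices are dense in each fiber over a real point.
\end{proof}

\section{MC discriminants of graphs of treewidth three}\label{sec:tw}

In this section matrices and normal vectors are real, and $d=|V|+|E|$.
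The \emph{signature} of a matrix is the number of positive eigenvalues minus the number of negative ones.

\subsection{Deforming a stress}

\begin{lemma}\label{lem:local}
Let $G$ be any graph, and let $Z_0$ be a stress of a PSD completion of $a_0$.
There is a continuous injection $y\mapsto(a(y),Z(y))$ from an open subset of $\R^d$, whose image contains $(a_0,Z_0)$, with the following property.
Each $Z(y)$ is a stress of a PSD completion of $a(y)$ and has as many negative eigenvalues as $Z_0$.
\end{lemma}

\begin{proof}
Identify the real points of $A_G$ and $\S_G$ by the trace inner product.
Choose $J$ such that $Z_0[J]$ is nonsingular of size $\rank Z_0$, and let $S=V\setminus J$.
For $Z$ in a small closed ball around $Z_0$, put
\[
Q=\begin{pmatrix}I\\-Z[J]^{-1}Z[J,S]\end{pmatrix},\qquad\phi(Z)=Q^TZQ.
\]
Thus $\phi(Z)$ is the Schur complement on $S$, and $\phi(Z_0)=O$.
For $Y\in\S^S$, the gradient of $\tr(Y\phi(Z))$ is $p_G(QYQ^T)$, and $QYQ^TZ=O$ whenever $Y\phi(Z)=O$.
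The given completion of $a_0$ equals $QY_0Q^T$ at $Z=Z_0$, for some $Y_0\succeq0$.

Fix $\kappa>\tr Y_0$.
For large $\beta$, the function
\[
g(Z)=\max\bigl\{\tfrac\beta2\|Z\|^2-\tr(Y\phi(Z)):Y\succeq0,\ \tr Y\le\kappa\bigr\}
\]
is strongly convex on the ball.
By Danskin's theorem, its subgradients at interior points are $\beta Z-p_G(QYQ^T)$ with $Y$ a maximizer.
Let $Z(y)$ be the minimizer of $g(Z)-\langle y,Z\rangle$, which depends continuously on $y$, and put $a(y)=\beta Z(y)-y$.
The map $y\mapsto(a(y),Z(y))$ is injective, and it sends $y_0=\beta Z_0-a_0$ to $(a_0,Z_0)$.

For $y$ near $y_0$, we have $a(y)=p_G(QYQ^T)$ for a maximizer $Y$ at $Z(y)$.
By continuity, $\tr Y=\sum_{i\in S}a(y)_{ii}<\kappa$.
So $Y$ is a maximizer over the whole PSD cone, which means that $\phi(Z(y))\succeq0$ and $Y\phi(Z(y))=O$.
Both assertions follow.
\end{proof}

\subsection{Components of higher codimension}

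Let $\cY$ be a component of $\cD(G)$ of codimension at least two in which $\Sigma_+(G)\cap\cY$ is Zariski dense.
In particular, $\cY$ is defined over $\R$.
We shrink the set $\cY^\circ$ of Lemma~\ref{lem:normal} so that:
\begin{enumerate}[(a)]
\item for each $v$, the rank of the map $Z\mapsto Ze_v$ on $N_a$ is constant on $\cY^\circ$;
\item for edges $vi$ and $vj$, each of $x_{vi}$ and $x_{vi}^2x_{jj}-x_{vj}^2x_{ii}$ vanishes on $\cY^\circ$ either everywhere or nowhere.
\end{enumerate}
Taking the union of its translates, we may assume that $\cY^\circ$ is torus-invariant.
Put $\cY_+=\cY^\circ\cap\Sigma_+(G)$.
Since $\cY^\circ$ meets no other component, (F2) shows that all clique submatrices of each $a\in\cY_+$ are positive definite.

\begin{lemma}\label{lem:all}
Let $a\in\cY_+$.
Every nonzero $Z\in N_a$ is a stress of a PSD completion of $a$ and has signature zero.
\end{lemma}

\begin{proof}
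Let $\mathcal B\subseteq N_a\setminus\{O\}$ be the set of nonzero stresses of PSD completions of $a$.
It is nonempty, and it is closed in $N_a\setminus\{O\}$ because the PSD completions of $a$ form a compact set.

Let $Z_0\in\mathcal B$.
By Lemma~\ref{lem:normal}, the injection of Lemma~\ref{lem:local} takes values near $(a,Z_0)$ in the real conormal bundle of $\cY^\circ$.
This bundle is a manifold of dimension $d$.
By invariance of domain, the image contains a neighborhood of $(a,Z_0)$ in it.
Thus $\mathcal B$ is open, and the number of negative eigenvalues is locally constant on $\mathcal B$.

As $\dim N_a\ge2$, the set $N_a\setminus\{O\}$ is connected.
So it equals $\mathcal B$, and $Z$ and $-Z$ have equally many negative eigenvalues.
\end{proof}

\begin{lemma}\label{lem:row}
Let $a\in\cY_+$ and $v\in V$.
The map $Z\mapsto Ze_v$ on $N_a$ is injective or zero.
\end{lemma}

\begin{proof}
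Suppose that it is not injective, and put $E_v=e_ve_v^T$.
By (a), each $a'\in\cY_+$ has a normal vector $Z'\ne O$ with $Z'e_v=0$.
By Lemma~\ref{lem:all}, $Z'$ is a stress of a PSD completion $X'$ of $a'$, and hence of $X'+tE_v$ for all $t$.
The line $a'+\C\,p_G(E_v)$ therefore lies in $\cD(G)$, and so in $\cY$.
Since $\cY_+$ is dense, $\cY$ is invariant under translation by $p_G(E_v)$.

For all large $t$, the point $a_t=a+t\,p_G(E_v)$ thus lies in $\cY_+$, and $N_{a_t}=N_a$.
By Lemma~\ref{lem:all}, any $Z\in N_a$ is a stress of a PSD completion $X_t$ of $a_t$.
The diagonal of $X_t/t$ tends to $e_v$, so $X_t/t\to E_v$.
Hence $Ze_v=0$.
\end{proof}

\begin{thm}\label{thm:pure}
Suppose that every subgraph of $G$ has a vertex of degree at most three.
Then every component $\cY$ of $\cD(G)$ in which $\Sigma_+(G)\cap\cY$ is Zariski dense is a hypersurface.
\end{thm}

\begin{proof}
Suppose not, and fix $a\in\cY_+$.
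Let $H$ be the smallest subgraph with $N_a\subseteq\S_H$.
Let $v$ be any vertex of degree at most three in $H$, with neighborhood $T$ in $H$.

\emph{Step 1: the star of $v$ lies in a plane.}
For $i\in T$, put
\[
\ell_i=(a_{ii}-a_{vi}^2/a_{vv})^{1/2}>0,\qquad c_i(Z)=\ell_iZ_{vi}.
\]
Let $Z\in N_a$ be a stress of the PSD completion $U^TU$, as in Lemma~\ref{lem:all}.
Write $u_i=(a_{vi}/a_{vv})u_v+\ell_in_i$, where $n_i$ is a unit vector orthogonal to $u_v$.
The equation $UZe_v=0$ determines $Z_{vv}$ from $c(Z)$, and it gives $\sum_ic_i(Z)n_i=0$.
By Lemma~\ref{lem:row}, $c:N_a\to\R^T$ is injective, and every vector in its image satisfies
\[
|c_i|\le\sum_{j\ne i}|c_j|\qquad(i\in T).
\]
The image has dimension at least two, so it contains nonzero vectors with any one prescribed coordinate zero.
This forces $|T|=3$, say $T=\{1,2,3\}$, and the image contains vectors $(1,\pm1,0)$ and $(1,0,\pm1)$ for some choice of signs.
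Subtracting or adding these, we find $Z\in N_a$ with $|c(Z)|=(2,1,1)$ entrywise.
For this $Z$ and its completion $U^TU$, equality holds in the triangle inequality.
So the $n_i$ are parallel, and $u_v,u_1,u_2,u_3$ span a plane.

\emph{Step 2: these four vectors are pairwise independent.}
Step 1 shows that $H$ has minimum degree three.
By Lemma~\ref{lem:row}, every nonzero normal vector therefore has at least four nonzero rows.
If $u_i$ and $u_j$ were parallel for distinct $i,j\in T$, then $x_{vi}^2x_{jj}-x_{vj}^2x_{ii}$ would vanish on $\cY$ by (b).
When $a_{vi}\ne0$, its gradient at $a$ is a nonzero normal vector with at most three nonzero rows.
When $a_{vi}=0$, the same holds for the gradient of $x_{vi}$.
Both are impossible.
Finally, $u_v$ is independent of each $u_i$ because $vi$ is an edge.

\emph{Step 3: sliding $u_v$ changes the signature.}
After acting by the real torus, we may assume that $u_i=g+\xi_ih$ for $i\in\{v,1,2,3\}$, where $g,h$ are independent and the $\xi_i$ are distinct.
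For $i\in T$, put
\[
\varphi_i=Z_{vi}(\xi_i-\xi_v)\ne0,\qquad\omega_i(\xi)=\frac{\varphi_i}{\xi-\xi_i},\qquad\gamma_i=e_v-e_i.
\]
The equation $UZe_v=0$ says that $\sum_i\varphi_i=0$ and that $Z^c=Z-\sum_i\omega_i(\xi_v)\gamma_i\gamma_i^T$ has zero $v$th row.
Let $U(\xi)$ be obtained by replacing $u_v$ with $g+\xi h$, and set
\[
Z(\xi)=Z^c+\sum_{i\in T}\omega_i(\xi)\gamma_i\gamma_i^T\in\S_G.
\]
Then $U(\xi)Z(\xi)=UZ^c+h\sum_i\varphi_i\gamma_i^T$ is independent of $\xi$, so it is zero.
The polynomial curve $p_G(U(\xi)^TU(\xi))$ thus lies in $\cD(G)$, and it passes through $a\in\cY^\circ$.
It therefore lies in $\cY_+$ for all but finitely many real $\xi$.
By Lemmas~\ref{lem:normal} and~\ref{lem:all}, $Z(\xi)$ has signature zero for all but finitely many $\xi$.

On the other hand, consider the pivot
\[
\pi(\xi)=Z(\xi)_{vv}=\sum_i\omega_i(\xi)=\frac{\nu(\xi)}{(\xi-\xi_1)(\xi-\xi_2)(\xi-\xi_3)}.
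\]
Here $\deg\nu\le1$ and $\nu(\xi_i)\ne0$ for $i\in T$.
The Schur complement of this pivot is $Z^c[V\setminus v]+M(\xi)$, where $M=\operatorname{diag}(\omega)-\omega\omega^T/\pi$ is supported on $T$.
Using $\sum_i\varphi_i=0$, we get
\[
M(\xi)(1,1,1)^T=0,\qquad M(\xi)(\xi_1,\xi_2,\xi_3)^T=-\varphi.
\]
So the Schur complement has the form $B+\mu(\xi)\alpha\alpha^T$, with $B$ constant and $\alpha\in\R^T$ orthogonal to $(1,1,1)$ and $(\xi_1,\xi_2,\xi_3)$.
Since $M_{12}=-\varphi_1\varphi_2(\xi-\xi_3)/\nu(\xi)$, the function $\mu$ is a M\"obius transformation.
It takes three distinct finite values at $\xi_1,\xi_2,\xi_3$.

The minors of $B+\mu\alpha\alpha^T$ are affine in $\mu$, so its rank drops for at most one value of $\mu$.
Hence, for some $i\in T$, the signature of the Schur complement is constant near $\xi_i$.
But $\pi$ changes sign at $\xi_i$, so the signature of $Z(\xi)$ jumps by two there.
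This is a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every subgraph of a graph of treewidth at most three has a vertex of degree at most three.
By Corollary~\ref{cor:dense} and Theorem~\ref{thm:pure}, the MC discriminant of such a graph is a hypersurface.
This property is preserved under clique-sums by (F3), and under cones by Theorem~\ref{thm:cone}.
Lemma~\ref{lem:extend} lists the factors, each exactly once.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
A factor is primitive for its support $H$, which therefore has no clique separator.
If $H$ has at least four vertices and is not $3$-connected, then it is $2$-connected and has a $2$-separation.
The graphs $H_1^+$ and $H_2^+$ are smaller minors of $H$.
Now apply Theorem~\ref{thm:sep} and induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wheel}]
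By a theorem of Dirac (see~\cite{DL}), the $3$-connected planar graphs with no prism minor are the wheels and $K_5\setminus e$.
So $G$ has treewidth at most three.
The graph $K_5\setminus e$ is a nontrivial clique-sum and has no primitive factor.
By Corollary~\ref{cor:three}, every factor of $G$ is therefore one of the $\rho_H$.
These are positive by Theorems~\ref{thm:cone} and~\ref{thm:sep}.
Theorem~\ref{thm:main} and Lemma~\ref{lem:positive} complete the proof.
\end{proof}

\begin{remark}
The bound on the treewidth is used twice: for the density of real points, and for the vertex of small degree.
Lemmas~\ref{lem:local}--\ref{lem:row} hold for all graphs.
Whether $\cD(G)$ is a hypersurface for every graph remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BJL}
W.~W.~Barrett, C.~R.~Johnson and R.~Loewy,
\textit{The Real Positive Definite Completion Problem: Cycle Completability},
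Mem. Amer. Math. Soc. \textbf{122} (1996), no.~584.

\bibitem{DL}
G.~Ding and C.~Liu,
``Excluding a small minor,''
\textit{Discrete Appl. Math.} \textbf{161} (2013), 355--368.

\bibitem{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky,
\textit{Discriminants, Resultants, and Multidimensional Determinants},
Birkh\"auser, 1994.

\bibitem{JM}
C.~R.~Johnson and T.~A.~McKee,
``Structural conditions for cycle completable graphs,''
\textit{Discrete Math.} \textbf{159} (1996), 155--160.

\bibitem{KS}
M.~Kashiwara and P.~Schapira,
\textit{Sheaves on Manifolds},
Springer, 1990.

\bibitem{LMT}
M.~Laurent, F.~M.~Mascarin and S.~Telen,
``The algebraic boundary of graph elliptopes,''
arXiv:2605.02484, 2026.

\bibitem{MS}
G.~Mali\'c and I.~Streinu,
``Computing circuit polynomials in the algebraic rigidity matroid,''
arXiv:2304.12435, 2023.

\bibitem{Minty}
G.~J.~Minty,
``Monotone (nonlinear) operators in Hilbert space,''
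\textit{Duke Math. J.} \textbf{29} (1962), 341--346.

\bibitem{PR}
R.~A.~Poliquin and R.~T.~Rockafellar,
``Prox-regular functions in variational analysis,''
\textit{Trans. Amer. Math. Soc.} \textbf{348} (1996), 1805--1838.

\bibitem{RS}
N.~Robertson and P.~D.~Seymour,
``Graph minors. V. Excluding a planar graph,''
\textit{J. Combin. Theory Ser. B} \textbf{41} (1986), 92--114.

\bibitem{ST}
Y.~Sekiguchi and S.~Tanigawa,
``Matrix completion discriminants,''
arXiv:2610.21341, 2026.

\bibitem{Sinn}
R.~Sinn,
``Algebraic boundaries of convex semi-algebraic sets,''
\textit{Res. Math. Sci.} \textbf{2} (2015), Article~3.

\end{thebibliography}

\end{document}
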